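\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\epsilon}

\title{The exact rate at which constant-order policies\\ become optimal in lost sales models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the lost sales inventory model with lead time $L$, Xin and Goldberg proved that the optimality gap of the best constant-order policy is $O(\gamma^L)$, where $\gamma$ is a Chernoff rate of an associated queue. They conjectured that $\gamma$ is the true rate under mild assumptions. We determine the best possible exponential rate for every demand distribution with finite mean and all cost parameters. The conjecture fails: for each demand distribution, the rate is strictly smaller than $\gamma$ outside a set of penalty-to-holding cost ratios of Hausdorff dimension zero. For demand with a bounded continuous density we also find the gap up to a factor $1+o(1)$. For exponential demand, for example, it is asymptotic to a constant times $L^{-3}\gamma^{2L}$. The proofs rest on an exact expansion of the cost of an arbitrary policy around a constant-order policy.
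\end{abstract}

\section{Introduction}
When unmet demand is lost and orders take $L$ periods to arrive, the optimal order depends on every outstanding order separately (Karlin and Scarf 1958, Zipkin 2008a). Dynamic programming is therefore impractical unless $L$ is small, and much of the literature studies simple policies instead. Bijvank and Vis (2011) give a survey. Base-stock policies, for instance, are asymptotically optimal as the lost-sales penalty grows (Huh et al.\ 2009).

For long lead times the natural candidate is the \emph{constant-order policy}, which ignores the state altogether. Reiman (2004) and Zipkin (2008b) observed that it can perform well, and Goldberg et al.\ (2016) proved that it is asymptotically optimal as $L\to\infty$. Xin and Goldberg (2016) then bounded its long-run average optimality gap by an explicit multiple of $\gamma^L$. Here $\gamma<1$ is the rate at which the mean waiting time in a related queue approaches steady state. They conjectured that, under mild assumptions, the gap really decays at this rate.

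Later work has extended this theory to random supply (Bu et al.\ 2020) and to more general Markov decision processes (Bai et al.\ 2023). It has also produced policies that share the long lead time guarantee, such as capped base-stock policies (Xin 2021) and, for exponential demand, projected inventory level policies (van Jaarsveld and Arts 2024). Recent work gives constant-factor guarantees in continuous review (Hu 2026, Tong and Xu 2026). To our knowledge, $\gamma$ has remained the best known rate for the constant-order policy, and no matching lower bound on the gap has been available.

\subsection{Our contributions}
Theorem~\ref{t:rate} identifies the smallest exponential rate at which the gap can be bounded, under the same assumptions as Xin and Goldberg (2016). The rate depends on the moment generating function of demand and on the H\"older exponents of the best constant order as a function of the cost ratio. It is strictly smaller than $\gamma$ for almost every cost ratio, and for every cost ratio when demand has a bounded density. For integer-valued demand we also identify exactly when $\gamma$ is attained. Theorem~\ref{t:sharp} gives the polynomial correction and the leading constant for demand with a regular density.

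The reason for the improvement is as follows. Information that is $L$ periods old typically shifts the expected marginal cost of an order by about $\gamma^L$. Near a smooth minimum, the value of such a shift is of the order of its square. Rare periods of very high inventory produce larger shifts, and the true rate balances their size against their probability.

Our use of a stationary version of an optimal policy follows Xin and Goldberg (2016). Policy improvement from a constant order was used by van Jaarsveld and Arts (2024), and was combined with ladder processes by Moradi et al.\ (2025) to study large penalties. We also use Spitzer's (1956) identity and cycle lemma, the spectral factorization method of linear-quadratic control (Whittle 1963), and local limit theorems of Caravenna (2005) and Vatutin and Wachtel (2009).

\subsection{Outline of paper}
Section~\ref{s:main} sets up the model and states the results. Sections~\ref{s:rate} and~\ref{s:sharp} prove Theorems~\ref{t:rate} and~\ref{t:sharp}, and Section~\ref{s:conc} lists some remaining questions. The appendix, Section~\ref{s:app}, contains examples and the deferred proofs.

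\section{Main results}\label{s:main}
\subsection{Model description and problem statement}
The demands $D_t$ are i.i.d.\ copies of a random variable $D\ge0$ with finite mean and positive variance. It is convenient to index them by $t\in\mathbb Z$. The lead time is $L\ge1$, the unit holding cost is $h>0$, and the unit lost-sales penalty is $p>0$. Put
\[
\ell=L+1,\qquad \varrho=p/h .
\]
Let $q_t\in[0,\infty)$ be the quantity delivered in period $t$, and let $V_t$ be the inventory at the end of that period. Then
\begin{equation}\label{e:rec}
V_t=(V_{t-1}+q_t-D_t)^+,
\end{equation}
and period $t$ costs $hV_t+p(V_{t-1}+q_t-D_t)^-$. The system starts in period $1$ with no inventory and no outstanding orders. The quantity $q_t$ is ordered before $D_{t-L}$ is seen, so it may depend only on the demands up to period $t-\ell$ and on independent randomization.

Let $\OPT(L)$ be the infimum, over all such policies, of the upper limit of the expected average cost. By Huh et al.\ (2011) and Zipkin (2008a), the infimum is attained by a stationary deterministic Markov policy under which inventory and orders stay bounded. In particular, $\OPT(L)$ is the quantity studied by Xin and Goldberg (2016, Section 2.1).

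\subsection{Constant-order policy}
For $0\le s<\E D$, define
\[
S^s_n=\sum_{k=0}^{n-1}(s-D_{-k}),\qquad W^s_t=\max_{n\ge0}\sum_{k=0}^{n-1}(s-D_{t-k}).
\]
The sequence $W^s_t$ is the stationary inventory when $s$ is ordered in every period. That policy has average cost $C(s)=h\E W^s_0+p(\E D-s)$. Spitzer's identity $\E W^s_0=\sum_{n\ge1} n^{-1}\E(S^s_n)^+$ shows that the convex function $s\mapsto\E W_0^s$ has left and right derivatives
\[
\Gamma_>(s)=\sum_{n\ge1}\P(S^s_n>0),\qquad \Gamma_\ge(s)=\sum_{n\ge1}\P(S^s_n\ge0).
\]
Both vanish below $d=\operatorname{ess\,inf}D$ and tend to infinity as $s\uparrow\E D$. Averages of points in the support of $D$ are dense in $[d,\E D]$, so $\Gamma_\ge(s)<\Gamma_>(s')$ whenever $d\le s<s'<\E D$. Hence for each $y>0$ there is a unique $r(y)$ with
\[
\Gamma_>(r(y))\le y\le\Gamma_\ge(r(y)).
\]
It is the best constant order at cost ratio $y$, and it is continuous and nondecreasing in $y$. We write $r=r(\varrho)$ and study the gap
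\[
\Delta_L=C(r)-\OPT(L).
\]

If $\P(D=d)\ge p/(p+h)$, then $r=d$ and $C(r)=p(\E D-d)$. This is the optimal newsvendor cost, so $\Delta_L=0$ for all $L$. We exclude this trivial case from now on. Equivalently, we assume $\P(D<r)>0$.

\subsection{Main results}
Let $\mu=\E D-r>0$ and $\phi(\theta)=\E e^{\theta(r-D)}$ for $\theta\ge0$. The function $\log\phi$ is strictly convex, has slope $-\mu$ at zero, and tends to infinity. Let $\vartheta>0$ be its minimizer, let $\gamma=\phi(\vartheta)<1$, and let $\eta>\vartheta$ solve $\phi(\eta)=1$. The bound of Xin and Goldberg (2016) is
\[
\Delta_L\le\frac h{1-\gamma}\Big(\mu+\frac1{e\vartheta(L+1)}\Big)\gamma^{L+1}.
\]

Define a family of rates by
\[
\lambda(\beta)=\phi\big(\min\{\vartheta,\eta/\beta\}\big)^\beta\quad(1\le\beta<\infty),\qquad
\lambda(\infty)=\lim_{\beta\to\infty}\lambda(\beta)=e^{-\eta\mu}.
\]
The function $\lambda$ is continuous and nonincreasing (see \eqref{e:dual}), with $\lambda(1)=\gamma$ and $\lambda(\beta)\ge\gamma^\beta$. For $1<\beta<\infty$, strict convexity gives $\lambda(\beta)\le\phi(\vartheta/\beta)^\beta<\gamma$.

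The sensitivity of the best constant order to the cost ratio is measured by
\begin{equation}\label{e:beta}
\eps_\pm(\delta)=|r(\varrho\pm\delta)-r(\varrho)|,\qquad
\beta_\pm=1+\liminf_{\delta\downarrow0}\frac{\log\eps_\pm(\delta)}{\log\delta}\in[1,\infty].
\end{equation}
The ratio is read as $\infty$ when $\eps_\pm(\delta)=0$, and we set $\gamma^\infty=0$.

\begin{theorem}[Exact exponential rate]\label{t:rate}
For every demand distribution and all $p,h$ outside the trivial case,
\[
\limsup_{L\to\infty}\Delta_L^{1/L}=\lambda_*:=\max\{\gamma^{\beta_+},\,\lambda(\beta_-)\}.
\]
The upper limit is a limit if both lower limits in \eqref{e:beta} are limits. In all cases $\liminf_L\Delta_L^{1/L}\ge e^{-\eta\mu}$.
\end{theorem}

Since $\OPT(L)$ converges to $C(r)>0$, the relative gap has the same rate. Thus $C(r)/\OPT(L)\le1+O(z^L)$ holds for every $z>\lambda_*$ and for no $z<\lambda_*$.

\begin{theorem}[Exact asymptotics]\label{t:sharp}
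Suppose that $D$ has a bounded density which is continuous at $r$. Then there is a constant $c_*\in(0,\infty)$, given in \eqref{e:const}, such that as $L\to\infty$,
\[
\Delta_L\sim c_*\times
\begin{cases}
L^{-3}\,\gamma^{2L}&\text{if }\eta>2\vartheta,\\
L^{-3/2}\,\gamma^{2L}&\text{if }\eta=2\vartheta,\\
L^{-1/2}\,\phi(\eta/2)^{2L}&\text{if }\eta<2\vartheta.
\end{cases}
\]
\end{theorem}

Exponential demand always falls in the first case, and all three cases occur (Section~\ref{s:ex}).

\subsubsection{Impact of the ratio $p/h$ on the rate}
The following corollary settles the conjecture of Xin and Goldberg. It is proved in Section~\ref{s:cor}.

\begin{corollary}\label{c:cases}
Fix the demand distribution, and let $\varrho$ vary outside the trivial case.
\begin{enumerate}
\item[(a)] We have $\lambda_*=\gamma$ if and only if $\min\{\beta_+,\beta_-\}=1$. The set of such $\varrho$ has Hausdorff dimension zero. For almost every $\varrho$, $\lambda_*\le\lambda(2)<\gamma$.
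\item[(b)] If $D$ has a bounded density, then $\Delta_L^{1/L}\to\lambda(2)$ for every $\varrho$.
\item[(c)] Let $D$ be integer-valued. If $\Gamma_>(r)<\varrho<\Gamma_\ge(r)$, which holds for almost every $\varrho$, then $\Delta_L^{1/L}\to e^{-\eta\mu}$. For every other $\varrho$, $\Delta_L^{1/L}\to\gamma$.
\end{enumerate}
\end{corollary}

The last case includes $\varrho=\Gamma_\ge(s)$ for every $s\in(d,\E D)$. So $\gamma$ is sometimes the true rate, and no better rate can hold for all instances at once.

\section{Proof of Theorem~\ref{t:rate}}\label{s:rate}
We write $A$ and $c$ for positive constants that do not depend on $L$ and may change from line to line. Let
\[
I(x)=\sup_{\theta\ge0}\{-\theta x-\log\phi(\theta)\},\qquad x\ge0 .
\]
This function is continuous and convex, and it decreases strictly on $[0,\mu]$ from $I(0)=-\log\gamma$ to $I(\mu)=0$. For finite $\beta\ge1$,
\begin{equation}\label{e:dual}
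\lambda(\beta)=\max_{0\le x\le\mu}e^{-\eta x-\beta I(x)} .
\end{equation}
Indeed, with $\theta=\min\{\vartheta,\eta/\beta\}$ we have $\eta x+\beta I(x)\ge x(\eta-\beta\theta)-\beta\log\phi(\theta)\ge-\log\lambda(\beta)$, with equality at $x=-\phi'(\theta)/\phi(\theta)$.

We use Chernoff's bound $\P(S^r_n\ge-nx)\le e^{-nI(x)}$, Cram\'er's theorem, and Lundberg's inequality $\P(W^r_0>w)\le e^{-\eta w}$ (Dembo and Zeitouni 1998, Asmussen 2003). The analogues $\gamma_s,\eta_s$ of $\gamma,\eta$ at a level $s$ near $r$ are continuous in $s$. We also use the \emph{cycle lemma}: a finite sequence with positive (respectively nonnegative) sum has a cyclic shift whose partial sums are all positive (respectively nonnegative).

\subsection{Expansion around a constant order}
A \emph{plan} is a stationary sequence $(D_t,q_t,V_t)_{t\in\mathbb Z}$ satisfying \eqref{e:rec}, with $q_t\ge0$ bounded and $V_t$ integrable, such that for every $t$ the demands after period $t$ are independent of
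\[
\G_t=\sigma(D_j,V_j,q_{j+\ell}:j\le t).
\]
Its cost is $C(q)=h\E V_0+p(\E D-\E q_0)$. A plan is \emph{simple} if $q_t$ is a fixed function of $(D_{t-\ell},D_{t-\ell-1},\dots)$, $\sup q_t<\E D$, and $V_t=\max_{n\ge0}\sum_{k<n}(q_{t-k}-D_{t-k})$. The next lemma is proved in Section~\ref{s:plans}.

\begin{lemma}\label{l:plans}
There is a constant $M\ge\E D$, independent of $L$, such that some plan with $q_t\le M$ has $C(q)\le\OPT(L)$. Every simple plan has $C(q)\ge\OPT(L)$.
\end{lemma}

If $(q,V)$ and $(q',V')$ solve \eqref{e:rec} with the same demands, and $q\ge q'$ and $V\ge V'$, then $Z_t=V_t-V'_t$ satisfies
\begin{equation}\label{e:comp}
\I(V'_t>0)(Z_{t-1}+q_t-q'_t)\le Z_t\le\I(V_t>0)(Z_{t-1}+q_t-q'_t).
\end{equation}

Now fix a reference level $s\in(d,\E D)$ and drop it from the notation. Write $W$ for $W_0$. To handle ties, let $\succ$ stand for either $>$ or $\ge$, and put
\[
T=\inf\{n\ge1:S_n\succ0\},\qquad \alpha=\P(T=\infty)>0,\qquad\Gamma=\Gamma_\succ(s).
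\]
Let $J$ be the smallest maximizer of $(S_n)_{n\ge0}$ if $\succ$ is $>$, and the largest if $\succ$ is $\ge$. Let $J_t$ be the same quantity computed from $D_t,D_{t-1},\dots$. The two versions of $J$ are the one-sided derivatives of $W^s_0$ in $s$, so $\E J=\Gamma$. Finally, define
\[
a_j(w)=\P(T>j,\ S_j+w\succ0),\qquad
G_L(w)=\frac1\alpha\sum_{j\ge\ell}\big(a_j(w)-\E a_j(W)\big).
\]
Since $\{j<T<\infty\}=\{T>j,\ S_j+W_{-j}\succ0\}$, we have
\begin{equation}\label{e:tail}
\E a_j(W)=\P(j<T<\infty)\le\sum_{n>j}\gamma_s^n .
\end{equation}
For a sequence $v$, write $U_n(v)=\sum_{k=0}^{n-1}v_{-k}$.

\begin{lemma}\label{l:exp}
Let $v$ be bounded and jointly stationary with a plan, with $v_t$ measurable with respect to $\G_{t-\ell}$. Then
\begin{align}
\E U_J(v)&=\Gamma\,\E v_0+\E[v_0G_L(W_{-\ell})],\label{e:first}\\
\alpha\,\E[v_0G_L(W_{-\ell})]&=\sum_{k\ge0}\Cov\big(v_{-k},\I(\ell<T<\infty)\big),\label{e:cov}
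\end{align}
and the $k$th covariance is at most $A\gamma_s^k\sup|v|$ in absolute value. Moreover, every plan satisfies, with $u=q-s$,
\begin{equation}\label{e:exp}
\frac{C(q)-C(s)}h=(\Gamma-\varrho)\E u_0+\E[u_0G_L(W_{-\ell})]+R,
\qquad R:=\E[V_0-W_0-U_J(u)]\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
On $\{T=\infty\}$ we have $J=0$. On $\{T=n\}$ we have $J=n+J_{-n}$, and this event is independent of $\G_{-n}$. By stationarity, $\E U_J(v)=\E[U_T(v);T<\infty]+(1-\alpha)\E U_J(v)$. That is,
\[
\alpha\E U_J(v)=\sum_{k\ge0}\E[v_{-k};\,k<T<\infty].
\]
Subtracting $\E v_0$ times the same identity for $v\equiv1$ gives
\[
\alpha\big(\E U_J(v)-\Gamma\E v_0\big)=\sum_{k\ge0}\Cov\big(v_{-k},\I(k<T<\infty)\big).
\]
The variable $v_{-k}$ is independent of $\{T=n\}$ for every $n\le k+\ell$. So the indicator may be replaced by either $\I(\ell<T<\infty)$ or $\I(k+\ell<T<\infty)$. With the second choice, conditioning on $\G_{-k-\ell}$ shows that the covariance equals $\Cov(v_0,a_{k+\ell}(W_{-\ell}))$. This proves \eqref{e:first} and \eqref{e:cov}, and the bound follows from \eqref{e:tail}.

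The identity \eqref{e:exp} is \eqref{e:first} with $v=u$. Lastly, \eqref{e:rec} gives $V_0\ge S_J+U_J(u)=W_0+U_J(u)$, so $R\ge0$.
\end{proof}

The middle term of \eqref{e:exp} is the only way in which a plan can profit from information. The next lemma shows that the remainder $R$ charges the plan for ordering too little over a window of $n$ periods. We abbreviate $U_n=U_n(u)$.

\begin{lemma}\label{l:pen}
Let $\alpha_\ge=\P(S_j<0\text{ for all }j\ge1)$. For $1\le n\le L$ and $y,w\ge0$,
\[
R\ge\frac{\P(S_n\succ0,\ S_n\le ny)}n\,\big(\alpha_\ge-\P(S_{\ell-n}\ge-w)\big)\,
\E\big[(U_n^--ny)^+;\,W_{-\ell}\le w\big].
\]
\end{lemma}

\begin{proof}
Since $V_0\ge0$, we have $R\ge\E[(S_n+U_n)^-;J=n]$. Also
\[
\{J=n\}=\{J_{-n}=0\}\cap\{S_n-S_i\succ0\text{ for }0\le i<n\}.
\]
The second event is independent of $\G_{-n}$, while $U_n$ is $\G_{-\ell}$-measurable. By the cycle lemma,
\[
R\ge n^{-1}\P(S_n\succ0,\ S_n\le ny)\,\E[(U_n^--ny)^+;J_{-n}=0].
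\]
On $\{W_{-\ell}\le w\}$, we have $J_{-n}=0$ whenever the first $\ell-n$ partial sums backwards from period $-n$ are negative and the last of them is below $-w$. This event is independent of $\G_{-\ell}$, and its probability is at least $\alpha_\ge-\P(S_{\ell-n}\ge-w)$.
\end{proof}

\subsection{Upper bound on the gap}
\begin{proposition}\label{p:up}
Let $b_\pm\in[1,\infty)$ satisfy $\eps_\pm(\delta)=O(\delta^{b_\pm-1})$ as $\delta\downarrow0$. Then
\[
\limsup_{L\to\infty}\Delta_L^{1/L}\le\max\{\gamma^{b_+},\lambda(b_-)\}.
\]
\end{proposition}

\begin{proof}
Take the plan of Lemma~\ref{l:plans}, so that $\Delta_L\le C(r)-C(q)$ and $C(q)\le C(r)$.

\emph{Step 1: the reference level.} For fixed $s\in(r,\E D)$, \eqref{e:exp} gives $(\Gamma_>(s)-\varrho)(\E q_0-s)\le M\E|G_L(W)|\to0$. Since $\Gamma_>(s)>\varrho$, it follows that $\limsup_L\E q_0\le r$. From now on let
\[
s=\max\{r,\E q_0\},
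\]
so that $s\to r$ and $\E u_0\le0$. Give the two tie conventions nonnegative weights summing to one, and let a bar denote the weighted average. Choose the weights so that $\bar\Gamma=\varrho$ if $s=r$. If $s>r$, then $\E u_0=0$ and any weights will do. In both cases $\bar\Gamma\ge\varrho$ and $(\bar\Gamma-\varrho)\E u_0=0$.

Let $K\ge L^2$ be an integer, to be chosen below. Truncate the sum \eqref{e:cov} at $K$ terms. Since $\E U_K\le0$ and $\{\ell<T<\infty\}\subset\{W_{-\ell}+S_\ell\ge0\}$, the average of \eqref{e:exp} gives
\begin{equation}\label{e:red}
\frac{\Delta_L}h\le-\frac{C(s)-C(r)}h-\bar R+A\,\Xi+Ae^{-cL^2},\qquad
\Xi:=\E[U_K^-;\,W_{-\ell}+S_\ell\ge0].
\end{equation}

\emph{Step 2: splitting by inventory level.} Fix a small $\kappa>0$ and an integer $m\ge2$ with $\eta\mu/m\le\kappa$. Put $x_i=i\mu/m$, $I_i=I(x_i)$, and $W^*=\max_{0\le k<K}W_{-\ell-k}$. Let $\mathcal C_1,\dots,\mathcal C_m$ be the events that $W^*/L$ lies in
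\[
[0,x_1],\ (x_1,x_2],\ \dots,\ (x_{m-2},x_{m-1}],\ (x_{m-1},\infty),
\]
respectively. Both $U_K$ and $W^*$ are independent of $S_\ell$. Since $s\to r$ and $I_m=0$, the bounds of Lundberg and Chernoff give, for large $L$,
\begin{equation}\label{e:classes}
\P(\mathcal C_i)\le Ke^{-L(\eta x_i-2\kappa)},\qquad
\Xi\le\sum_{i=1}^me^{-L(I_i-\kappa)}\E[U_K^-;\mathcal C_i].
\end{equation}
If $I_i<3\kappa$, we simply use $U_K^-\le Ks$. By \eqref{e:dual}, the $i$th term is then at most $AK^2\lambda(b_-)^Le^{3b_-\kappa L}$.

\emph{Step 3: a window length for each remaining class.} Suppose $I_i\ge3\kappa$, so that $i<m$. Put
\[
\delta_i=e^{-L(I_i-2\kappa)},\qquad y_i=s-r(\varrho-\delta_i)=(s-r)+\eps_-(\delta_i).
\]
Let $p_n$ be the weighted average of $\P(S_n\succ0,\ S_n\le ny_i)$. Then
\[
\sum_{n\ge1}p_n=\bar\Gamma-\Gamma_>(s-y_i)\ge\delta_i,\qquad p_n\le\gamma_s^n .
\]
For large $L$, the terms with $n>L(I_i-\kappa)/I(0)$ sum to at most $\delta_i/2$. Hence some $n_i\le L(I_i-\kappa)/I(0)$ has $p_{n_i}\ge\delta_i/(2L)$.

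Convexity gives $I_i\le(1-x_i/\mu)I(0)$, and therefore
\[
\ell-n_i\ge L\big(x_i/\mu+\kappa/I(0)\big).
\]
By the law of large numbers, $\P(S_{\ell-n_i}\ge-x_iL)\to0$. As $\alpha_\ge$ is bounded below for $s$ near $r$, Lemma~\ref{l:pen} yields
\begin{equation}\label{e:window}
\E\big[(U_{n_i}^--n_iy_i)^+;\,W_{-\ell}\le x_iL\big]\le An_iL\bar R/\delta_i .
\end{equation}

Now choose $K=L^2\prod_in_i\le L^{m+2}$, the product being over the classes with $I_i\ge3\kappa$. For each such $i$, the sum $U_K$ splits exactly into $K/n_i$ windows of length $n_i$. On $\mathcal C_i$, the window ending in period $-k$ has $W_{-k-\ell}\le x_iL$. Stationarity and \eqref{e:window} give
\[
\E[U_K^-;\mathcal C_i]\le Ky_i\P(\mathcal C_i)+AKL\bar R/\delta_i .
\]
Insert this in \eqref{e:classes}. Using $\eps_-(\delta_i)\le A\delta_i^{b_--1}$, and \eqref{e:dual} for both $\beta=1$ and $\beta=b_-$, we obtain
\[
\Xi\le AK^2\Big((s-r)\gamma^Le^{3\kappa L}+\lambda(b_-)^Le^{3b_-\kappa L}\Big)+AKLe^{-\kappa L}\bar R .
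\]

\emph{Step 4: conclusion.} Since $K$ is polynomial in $L$, the last term is absorbed by $-\bar R$ in \eqref{e:red}. With $\delta=\gamma^Le^{4\kappa L}$, which tends to zero if $\kappa$ is small, we get for large $L$
\[
\frac{\Delta_L}h\le\Big[\delta(s-r)-\frac{C(s)-C(r)}h\Big]+\lambda(b_-)^Le^{4b_-\kappa L}.
\]
As a function of $s$, the bracket is maximized at $r(\varrho+\delta)$. So it is at most $\delta\eps_+(\delta)=O(\delta^{b_+})$. Letting $\kappa\downarrow0$ finishes the proof.
\end{proof}

\subsection{Lower bound on the gap}
\begin{proposition}\label{p:low}
Fix $x\in(0,\mu)$ and $\kappa>0$. For all large $L$, the gap $\Delta_L$ is at least each of
\[
\text{\rm(a) }\ \eps_-\big(e^{-L(I(x)+\kappa)}\big)\,e^{-L(I(x)+\eta x+\kappa)},\qquad
\text{\rm(b) }\ \eps_+\big(\gamma^Le^{-\kappa L}\big)\,\gamma^Le^{-\kappa L},\qquad
\text{\rm(c) }\ e^{-L(\eta\mu+\kappa)}.
\]
\end{proposition}

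\begin{proof}
Take $\succ$ to be $>$. Then $J$ is the number of consecutive periods, ending with period $0$, in which $W^s_t>0$. For a level $s$ and a Borel set $F$, consider the simple plan
\[
q_t=r+(s-r)\I(W^s_{t-\ell}\in F).
\]
Its inventory lies between $W^s$ and $W^r$. Iterate the left inequality of \eqref{e:comp} if $s<r$, and the right one if $s>r$. In both cases we find $V_0-W^r_0\le U_J(q-r)$. By Lemma~\ref{l:plans} and \eqref{e:first},
\begin{equation}\label{e:improve}
\Delta_L\ge h(r-s)\,\E\big[\Gamma_>(s)-\varrho+G_L(W^s);\ W^s\in F\big],
\end{equation}
where $G_L$ is computed at level $s$. The function $G_L$ is nondecreasing, and
\[
G_L(0)=-\alpha^{-1}\sum_{j\ge\ell}\E a_j(W)\ge-A\gamma_s^L .
\]

Whenever $s\to r$ as $L\to\infty$, Cram\'er's theorem gives
\begin{equation}\label{e:cramer}
a_\ell(xL)\ge\ell^{-1}\P(-xL<S_\ell\le0)\ge e^{-LI(x)-o(L)},\qquad
\P(W^s>xL)\ge e^{-\eta xL-o(L)}.
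\end{equation}
The first inequality is the cycle lemma. For the last, use $W^s_0\ge S_n$ with $n=\lceil xL/\phi'(\eta)\rceil$.

(a) Let $\delta=e^{-L(I(x)+\kappa)}$, and assume $\eps_-(\delta)>0$. Take $s=r-\eps_-(\delta)/2$ and $F=(xL,\infty)$. Then $\Gamma_>(s)\ge\varrho-\delta$. Since $I(x)<I(0)$, on $F$ we have
\[
G_L-\delta\ge a_\ell(xL)-A\gamma^L-\delta\ge e^{-LI(x)-o(L)}.
\]
Now apply \eqref{e:improve} and \eqref{e:cramer}.

(b) Let $\delta=\gamma^Le^{-\kappa L}$, and assume $\eps_+(\delta)>0$. Take $s=r+\eps_+(\delta)/2$ and $F=\{0\}$. Then $\Gamma_>(s)\le\varrho+\delta$ and $\P(W^s=0)\ge c$. For every $x'>0$,
\[
-G_L(0)\ge\E a_\ell(W)\ge\P(W^s>x'L)\,a_\ell(x'L).
\]
By \eqref{e:cramer} with $x'$ arbitrarily small, $-G_L(0)\ge\gamma^Le^{-o(L)}$. Apply \eqref{e:improve}.

(c) Fix $s\in(d,r)$ and $x'>\E D-s$, and take $F=(x'L,\infty)$. By the law of large numbers, $\liminf_La_{\ell+k}(x'L)\ge\alpha$ for each fixed $k$. Hence $G_L(x'L)\to\infty$, and \eqref{e:improve} gives
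\[
\Delta_L\ge\P(W^s>x'L)\ge e^{-\eta_sx'L-o(L)}.
\]
Choose $s$ close to $r$ and $x'$ close to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Proposition~\ref{p:up} applies with $b_\pm=1$ and with any $b_\pm\in[1,\beta_\pm)$. By continuity of $\lambda$, we get $\limsup_L\Delta_L^{1/L}\le\lambda_*$.

Proposition~\ref{p:low}(c) gives $\liminf_L\Delta_L^{1/L}\ge\lambda(\infty)$. Suppose $\beta_-<\infty$, and choose $\delta_k\downarrow0$ with $\eps_-(\delta_k)=\delta_k^{\beta_--1+o(1)}$. Apply Proposition~\ref{p:low}(a) along $L_k=\lfloor\log(1/\delta_k)/(I(x)+\kappa)\rfloor$. Since $\eps_-$ is monotone,
\[
\limsup_{L\to\infty}\Delta_L^{1/L}\ge e^{-\eta x-\beta_-(I(x)+\kappa)} .
\]
Letting $\kappa\downarrow0$ and optimizing over $x$ gives $\lambda(\beta_-)$, by \eqref{e:dual}. In the same way, part (b) gives the lower bound $\gamma^{\beta_+}$. If the lower limits in \eqref{e:beta} are limits, no subsequence is needed.
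\end{proof}

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}
In this section $s=r$. Ties have probability zero, so $\Gamma=\varrho$ and $\alpha=\P(W=0)$. With $g_t=G_L(W_{t-\ell})$, \eqref{e:exp} becomes
\begin{equation}\label{e:exp2}
\big(C(q)-C(r)\big)/h=\E[u_0g_0]+R(u).
\end{equation}
We show that $R$ is asymptotically a quadratic form, and then minimize.

Let $\theta=\min\{\vartheta,\eta/2\}$ and $\xi=\phi(\theta)$, so that $\lambda(2)=\xi^2$. Let $\nu=3$, $3/2$ or $1/2$ in the three cases of the theorem. We write $\|\cdot\|$ for the $L^2$ norm, and $\|v\|=\|v_0\|$ for a stationary sequence. The next lemma is proved in Section~\ref{s:signal}.

\begin{lemma}\label{l:signal}
There is $c_1\in(0,\infty)$ with $\|g\|^2\sim c_1L^{-\nu}\xi^{2L}$. Moreover, $\|G_{L+1}(W)-\xi G_L(W)\|=o(\|g\|)$.
\end{lemma}

We have $\P(W_j=0\mid W_0=w)=\P(T>j)-a_j(w)$. Averaging over $w$ and subtracting shows that
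\[
G_L(w)=\sum_{j\ge\ell}\big(1-\alpha^{-1}\P(W_j=0\mid W_0=w)\big).
\]
By the Markov property and Lemma~\ref{l:signal}, for each fixed $k\ge0$,
\begin{equation}\label{e:eigen}
\E[g_k\mid\G_{-\ell}]=G_{L+k}(W_{-\ell})=\xi^kg_0+o(\|g\|)\quad\text{in }L^2 .
\end{equation}

Since $\xi^2>e^{-2\theta\mu}\ge e^{-\eta\mu}$, we can fix $x_0<\mu$ with $e^{-\eta x_0}<\xi^2$. Put $\tilde g_t=g_t\I(W_{t-\ell}\le x_0L)$. Chernoff's bound gives $|G_L(w)|\le A(1+w)$ and
\begin{equation}\label{e:drain}
\P(S_j\ge-x_0L-r-1)\le Ae^{-cj}\qquad(j\ge L).
\end{equation}
Together with Lundberg's inequality, these imply
\begin{equation}\label{e:trunc}
\P(W>x_0L)=o(\|g\|^2),\qquad\|g-\tilde g\|=o(\|g\|),\qquad\sup|\tilde g|\le Ae^{-cL}.
\end{equation}

Let $f_n$ be the density of $S_n$. It is continuous at zero, by hypothesis for $n=1$ and as a convolution for $n\ge2$. Tilting the increments by $\vartheta$ gives a centered walk with bounded step density. Hence
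\begin{equation}\label{e:dens}
f_n(y)\le A\gamma^ne^{-\vartheta y},\qquad f_n(0)>0\ \text{ for all large }n,
\end{equation}
the latter by the local central limit theorem. Put $\chi_n=f_n(0)/n$ and
\[
\Q(u,v)=\sum_{n\ge1}\chi_n\E[U_n(u)U_n(v)].
\]
The symbol of this form is $\sum_n\chi_n|1+e^{i\omega}+\dots+e^{i(n-1)\omega}|^2$. It is smooth and even. It is also strictly positive, because two consecutive $\chi_n$ are positive. Let $(d_k)$ be the Fourier coefficients of its logarithm, and define
\[
B(z)=\exp\Big(\frac{d_0}2+\sum_{k\ge1}d_kz^k\Big)=\sum_{k\ge0}B_kz^k,\qquad
\frac1{B(z)}=\sum_{k\ge0}B'_kz^k,\qquad\zeta=B(\xi)>0 .
\]
Both coefficient sequences are real and absolutely summable, and the symbol equals $|B(e^{i\omega})|^2$. Therefore
\begin{equation}\label{e:factor}
\Q(u,v)=\E\Big[\Big(\sum_{k\ge0}B_ku_{-k}\Big)\Big(\sum_{k\ge0}B_kv_{-k}\Big)\Big].
\end{equation}
Our candidate for the optimal deviation from $r$ is
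\[
u^*_t=-\zeta^{-1}\sum_{k\ge0}B'_k\,\tilde g_{t-k}.
\]
By \eqref{e:trunc}, $\sup|u^*|\le Ae^{-cL}$, so $r+u^*$ is a simple plan for large $L$.

Let $\Psi_\eps(y)=\sup_{|z|\le\eps}(yz-z^2/2)$. The following lemma is proved in Section~\ref{s:quad}.

\begin{lemma}\label{l:quad}
(a) For every $N$ and $\kappa\in(0,1)$ there is $\eps>0$ such that, uniformly over plans with $q_t\le M$,
\[
R(u)\ge(1-\kappa)\sum_{n\le N}\chi_n\E\Psi_\eps(U_n(u))-o(\|g\|^2).
\]
(b) $R(u^*)\le\frac12\Q(u^*,u^*)+o(\|g\|^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We have $\sum_kB_ku^*_{-k}=-\tilde g_0/\zeta$. So \eqref{e:factor} and \eqref{e:trunc} give $\Q(u^*,u^*)\sim\|g\|^2/\zeta^2$. For any plans with $\|u\|=O(\|g\|)$, stationarity, \eqref{e:eigen} and dominated convergence also give
\begin{equation}\label{e:foc}
\Q(u,u^*)=-\zeta^{-1}\sum_{k\ge0}B_k\E[u_0g_k]+o(\|g\|^2)=-\E[u_0g_0]+o(\|g\|^2).
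\end{equation}
Apply \eqref{e:exp2}, \eqref{e:foc} and Lemma~\ref{l:quad}(b) to the plan $r+u^*$. This shows that
\[
\Delta_L/h\ge\tfrac12\Q(u^*,u^*)-o(\|g\|^2).
\]

For the reverse inequality, take the plan of Lemma~\ref{l:plans}. Since $C(q)\le C(r)$, we have $R(u)\le\|u\|\,\|g\|$. Fix $n$ with $\chi_n,\chi_{n+1}>0$. Note that $u_{-n}=U_{n+1}-U_n$, and that $\Psi_\eps(y)\ge cy^2$ for $|y|\le(n+1)M$. So Lemma~\ref{l:quad}(a) gives $\|u\|^2\le AR(u)+o(\|g\|^2)$. It follows that $\|u\|=O(\|g\|)$.

For fixed $N$ and $\eps$, and large $L$, we have $|U_n(u^*)|\le\eps$ for all $n\le N$. Hence
\[
\Psi_\eps(U_n(u))\ge U_n(u)U_n(u^*)-\tfrac12U_n(u^*)^2 .
\]
Use this in Lemma~\ref{l:quad}(a). Since $\sum_nn^2\chi_n<\infty$, and $N$ and $\kappa$ are arbitrary,
\[
R(u)\ge\Q(u,u^*)-\tfrac12\Q(u^*,u^*)-o(\|g\|^2).
\]
By \eqref{e:exp2} and \eqref{e:foc}, $\Delta_L/h\le\frac12\Q(u^*,u^*)+o(\|g\|^2)$. Thus $\Delta_L\sim h\|g\|^2/(2\zeta^2)$, and the theorem holds with
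\begin{equation}\label{e:const}
c_*=\frac{h\,c_1}{2B(\xi)^2},
\end{equation}
where $c_1$ is given in Section~\ref{s:signal}.
\end{proof}

\section{Conclusion}\label{s:conc}
We have determined the best exponential rate for the optimality gap of the constant-order policy in every instance of the lost sales model, and the exact asymptotics of the gap when demand has a regular density. The rate $\gamma$ is correct only for an exceptional set of cost ratios.

Several questions remain. Our results are asymptotic in $L$, so they do not replace the explicit bound of Xin and Goldberg at short lead times, and explicit constants at the improved rate would be useful. We have not decided whether $\Delta_L^{1/L}$ can fail to converge when the lower limits in \eqref{e:beta} are not limits. We also do not treat finite horizons or orders restricted to integers.

\section{Appendix}\label{s:app}
\subsection{Example: exponentially distributed demand}\label{s:ex}
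Let $\Lambda=\log\phi$. We have $\eta>2\vartheta$ if and only if the quantity
\[
\Lambda(2\vartheta)=\int_0^\vartheta\big(\Lambda'(\vartheta+t)+\Lambda'(\vartheta-t)\big)\,dt
\]
is negative. Since $\Lambda'(\vartheta)=0$, this holds whenever $\Lambda'$ is strictly concave, as it is for every gamma distribution.

For exponential demand, Xin and Goldberg computed $\gamma=(1-\tau)e^\tau$, where $\tau=\sqrt{h/(2p+h)}$. Theorem~\ref{t:sharp} therefore gives
\[
\Delta_L\sim c_*L^{-3}\big((1-\tau)e^\tau\big)^{2L}.
\]
As $\eps\downarrow0$, the lead time needed for a gap of $\eps$ is half of what their bound requires.

The other cases occur for the density $2y$ on $[0,1]$. As $\varrho\to\infty$ we have $\vartheta\to0$, and $\Lambda'''(0)=-\E(D-\E D)^3>0$. So $\eta<2\vartheta$ for large $\varrho$. As $\varrho\to0$ we have $r\to0$ and $\vartheta r\to2$, so $\phi(2\vartheta)\to0$ and $\eta>2\vartheta$. By continuity, $\eta=2\vartheta$ for some $\varrho$ in between.

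\subsection{Proof of Corollary~\ref{c:cases}}\label{s:cor}
(a) The first claim follows from the stated properties of $\lambda$. If $\min\{\beta_+,\beta_-\}=1$, then for every $t>0$,
\[
\limsup_{\delta\downarrow0}\delta^{-t}\big(r(\varrho+\delta)-r(\varrho-\delta)\big)=\infty .
\]
The points at which a finite measure, here $dr$, has infinite upper $t$-density form a set of zero $t$-dimensional Hausdorff measure (Falconer 2003, Proposition 4.9). So the set of such $\varrho$ has dimension zero. Finally, the monotone function $r(\cdot)$ is differentiable almost everywhere, and $\beta_\pm\ge2$ at each point of differentiability.

(b) The bounds \eqref{e:dens} need only a bounded density, and $f_n$ is continuous for $n\ge2$. Since
\[
\Gamma_>(r+y)-\varrho=\sum_{n\ge1}\int_{-ny}^0f_n ,
\]
they give $c|y|\le|\Gamma_>(r+y)-\varrho|\le A|y|$ for small $y$. Hence $c\delta\le\eps_\pm(\delta)\le A\delta$ for small $\delta$, and Theorem~\ref{t:rate} applies with $\beta_\pm=2$.

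(c) The function $\Gamma_\ge$ is the distribution function of a purely atomic measure carried by the rationals. So the intervals $(\Gamma_>(s),\Gamma_\ge(s))$ cover almost all of $(0,\infty)$. On each of them $r(\cdot)$ is constant, so $\beta_\pm=\infty$ and the limit is $e^{-\eta\mu}$.

For any other $\varrho$, let $n$ be large and put $t=1/(3n^2)$. Distinct fractions with denominators at most $n$ are at least $n^{-2}$ apart. Hence one of the following holds:
\begin{itemize}
\item $\varrho=\Gamma_\ge(r)$, and $(r,r+t]$ contains no such fraction;
\item $\varrho=\Gamma_>(r)$, and $[r-t,r)$ contains no such fraction.
\end{itemize}
Indeed, for irrational $r$ both equalities hold and at least one of the intervals is free of such fractions. For rational $r$ one equality holds and both intervals are free.

Across the free interval, only the terms of index greater than $n$ in the series for $\Gamma$ can change, and these sum to at most $Ae^{-cn}$. It follows that $\max\{\eps_+(\delta),\eps_-(\delta)\}\ge c/\log^2(1/\delta)$ for all small $\delta$. Proposition~\ref{p:low}(a) and (b), with $x$ and $\kappa$ small, now give $\liminf_L\Delta_L^{1/L}\ge\gamma$. Theorem~\ref{t:rate} gives the matching upper bound. \qed

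\subsection{Proof of Lemma~\ref{l:plans}}\label{s:plans}
The cost of period $t$ equals $hV_t+p(V_t-V_{t-1}-q_t+D_t)$. Run an optimal policy with bounded inventory and orders, and set $q_t=V_t=0$ for $t\le0$. Average the laws of the first $n$ time shifts of $(D_t,q_t,V_t)_{t\in\mathbb Z}$. These averages are tight. Any weak limit point is stationary and retains \eqref{e:rec} and the independence property. It is therefore a plan, and its cost is at most $\OPT(L)$.

Choose $M\ge\E D$ with $\sum_{n\ge1}\P(D_1+\dots+D_n<M)\ge\varrho$. Put $q'_t=\min\{q_t,M\}$ and $V'_t=\sup_{n\ge0}\sum_{k<n}(q'_{t-k}-D_{t-k})\le V_t$. This is again a plan. If $q_{-k}>M$ and $D_{-k}+\dots+D_0<M$, then $V'_{-k},\dots,V'_0$ are all positive. Iterating the left inequality of \eqref{e:comp} gives
\[
\E[V_0-V'_0]\ge\sum_{k\ge0}\E\big[q_{-k}-q'_{-k};\ D_{-k}+\dots+D_0<M\big]\ge\varrho\,\E[q_0-q'_0].
\]
Hence $C(q')\le C(q)$.

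A simple plan can be implemented by simulating the demands before period $1$ and arranging delivery of $q_t$ for $t\ge\ell$. The actual inventory is at most $V_t$, and the two agree from the first zero of $V$ after period $L$. Such a zero exists almost surely, because $V\le W^s$ for $s=\sup q_t<\E D$. By uniform integrability, the expected cost per period converges to $C(q)$. \qed

\subsection{Proof of Lemma~\ref{l:signal}}\label{s:signal}
Under $\tilde\P$, let the increments have their law tilted by $e^{\theta(r-D)}/\xi$. They have a bounded density, moments of all orders, mean $-x_*$ and variance $\sigma^2$. Here $x_*=0$ if $\eta\ge2\vartheta$, and $x_*>0$ otherwise. We have
\[
a_j(w)=\xi^je^{\theta w}\psi_j(w),\qquad
\psi_j(w)=\tilde\E\big[e^{-\theta(w+S_j)};\,T>j,\ w+S_j>0\big].
\]
We claim that the second moment and the variance of $a_j(W)$ are each asymptotic to a positive multiple of $j^{-\nu}\xi^{2j}$, and that $\|a_{j+1}(W)-\xi a_j(W)\|=o(\|a_j(W)\|)$. Given this, dominated convergence yields
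\[
G_L(W)=\frac{a_\ell(W)-\E a_\ell(W)}{\alpha(1-\xi)}+o(\|a_\ell(W)\|)\quad\text{in }L^2,
\]
and the lemma follows.

\emph{Case $\eta>2\vartheta$.} Let $H$ be the renewal function of the ladder heights of $-S$ under $\tilde\P$. For a centered nonlattice walk with finite variance, Vatutin and Wachtel (2009) prove that, for fixed $y,t>0$,
\[
\tilde\P\big(T>j,\ -S_j\in[y,y+t)\big)\sim\frac1{\sigma\sqrt{2\pi}\,j^{3/2}}\int_y^{y+t}H .
\]
Their upper estimates for local probabilities bound the left side by $A(1+y)j^{-3/2}$ when $t=1$, for all $y$ and $j$. Hence
\[
j^{3/2}\gamma^{-j}a_j(w)\to\frac1{\sigma\sqrt{2\pi}}\int_0^we^{\vartheta y}H(y)\,dy ,
\]
and the left side is at most $A(1+w)e^{\vartheta w}$. As $2\vartheta<\eta$, the convergence holds in $L^2$ of the law of $W$. The limit is strictly increasing in $w$, and $W$ is not constant. This proves the claim with $\nu=3$, and
\[
c_1=\frac{\gamma^2}{2\pi\sigma^2\alpha^2(1-\gamma)^2}\,\mathrm{Var}\Big(\int_0^We^{\vartheta y}H(y)\,dy\Big).
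\]

\emph{Case $\eta\le2\vartheta$.} Now $2\theta=\eta$. Let $\varphi(y)=ye^{-y^2/2}\I(y\ge0)$ if $x_*=0$, and let $\varphi$ be the standard normal density if $x_*>0$. For fixed $t>0$, uniformly in $y$,
\begin{equation}\label{e:llt}
\tilde\P\big(-S_j\in[y,y+t)\mid T>j\big)=\frac t{\sigma\sqrt j}\Big[\varphi\Big(\frac{y-x_*j}{\sigma\sqrt j}\Big)+o(1)\Big].
\end{equation}
For $x_*=0$ this is Theorem 1 of Caravenna (2005), and $\tilde\P(T>j)\sim cj^{-1/2}$ (Feller 1971, XII.7).

For $x_*>0$, we have $\tilde\P(T=\infty)>0$ and $\tilde\P(k<T<\infty)\le Ae^{-ck}$. Replacing $\{T>j\}$ by $\{T>k\}$ changes the corresponding joint probability by at most $Ae^{-ck}j^{-1/2}+Ae^{-cj/2}$. To see this, split according to whether $T\le j/2$, and apply the local central limit theorem after time $j/2$. For fixed $k$, apply the same theorem after time $k$. Letting $k\to\infty$ gives \eqref{e:llt}.

Approximating the exponential kernel by step functions, we obtain, uniformly in $w\ge0$,
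\begin{equation}\label{e:psi}
\psi_j(w)=\frac{\tilde\P(T>j)}{\theta\sigma\sqrt j}\Big[\varphi\Big(\frac{w-x_*j}{\sigma\sqrt j}\Big)+o(1)\Big].
\end{equation}
Put $\mathfrak m(dw)=e^{\eta w}\P(W\in dw)$, so that $\|a_j(W)\|^2=\xi^{2j}\int\psi_j^2\,d\mathfrak m$. The Cram\'er--Lundberg asymptotic $\P(W>w)\sim c_0e^{-\eta w}$ (Asmussen 2003, XIII.5) gives $\mathfrak m((w,w+1])\to c_0\eta$. Also $\mathfrak m([w,w+1])\le A$.

Since $\int_0^\infty\psi_j(w)\,dw=\tilde\P(T>j)/\theta$, the bracket in \eqref{e:psi} has Lebesgue integral exactly $\sigma\sqrt j$. So its integral outside the window $|w-x_*j|\le y\sqrt j$ is an arbitrarily small multiple of $\sqrt j$ when $y$ is large and $j\to\infty$. The same holds for its $\mathfrak m$-integral, because $\psi_j(w)\le e^\theta\psi_j(w')$ for $w\le w'\le w+1$. The bracket is bounded, so the $o(1)$ term in \eqref{e:psi} has squared $L^2(\mathfrak m)$ norm $o(\sqrt j)$. Consequently
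\[
\int\psi_j^2\,d\mathfrak m\sim\frac{c_0\eta\,\tilde\P(T>j)^2}{\theta^2\sigma\sqrt j}\int\varphi^2,\qquad
\int(\psi_{j+1}-\psi_j)^2\,d\mathfrak m=o\Big(\int\psi_j^2\,d\mathfrak m\Big).
\]
Any bounded set of values of $W$ contributes a vanishing fraction of $\|a_j(W)\|^2$. By the Cauchy--Schwarz inequality, $\E a_j(W)=o(\|a_j(W)\|)$. This proves the claim with $\nu=3/2$ or $\nu=1/2$, and
\[
c_1=\frac{c_0\eta\,\xi^2\int\varphi^2}{\alpha^2(1-\xi)^2\theta^2\sigma}\,\lim_{j\to\infty}j^{\nu-1/2}\,\tilde\P(T>j)^2 .
\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{l:quad}}\label{s:quad}
The total sales lost in periods $-n+1,\dots,0$ equal
\[
O_n=V_0-V_{-n}-S_n-U_n=\max_{0\le i<n}\big(V_{-n}+S_n-S_i+U_n-U_i\big)^- .
\]
On $\{T=\infty\}$, the variable $V_0-W_0-U_J$ equals $V_0$. On $\{T=n\}$, it equals $O_n$ plus its own shift by $n$ periods. As in Lemma~\ref{l:exp}, it follows that
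\begin{equation}\label{e:R}
\alpha R=\E[V_0;T=\infty]+\sum_{n\ge1}\E[O_n;T=n].
\end{equation}

Let $\mathcal D_n=\{S_i<0\text{ for }1\le i<n\}$ and $\mathcal D'_n=\{S_i<S_n\text{ for }1\le i<n\}$. For fixed $n$, either sign, and $\mathcal D$ equal to either event,
\begin{equation}\label{e:local}
\P(\mathcal D,\ 0<\pm S_n\le y)=\chi_ny+o(y)\qquad(y\downarrow0).
\end{equation}
To prove this, consider the event that $|S_n|\le y$ and some proper cyclic block of increments has its sum in $[-2y,2y]$. It has probability $O(y^2)$, because the block and its complement are independent and have bounded densities. On the rest of $\{|S_n|\le y\}$, the events $\mathcal D_n$ and $\mathcal D'_n$ coincide, and exactly one of the $n$ cyclic shifts lies in them. The last fact is seen by subtracting $S_n/n$ from each increment, which does not change the sign of any proper block sum. This gives \eqref{e:local}.

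\emph{Part (a).} Fix $\kappa'\in(0,1)$. Integrating \eqref{e:local} shows that, for small $\eps$, all $n\le N$ and all $z\ge0$,
\[
\E\big[(z-|S_n|)^+;\,\mathcal D,\ 0<\pm S_n\le\eps\big]\ge(1-\kappa')\chi_n\Psi_\eps(z).
\]
The events $\mathcal D'_n\cap\{W_{-n}=0,\ S_n\le0\}$ are disjoint subsets of $\{T=\infty\}$, since on the $n$th of them $-n$ and $0$ are consecutive zeros of $W$. On that event, $V_0\ge(U_n^+-|S_n|)^+$.

On $\mathcal D_n\cap\{W_{-n}=0,\ 0<S_n\le\eps\}$, we have $T=n$ and $O_n\ge(U_n^--S_n)^+-V_{-n}$. The contribution of $V_{-n}$ is at most $A\eps\,\E[V_0;T=\infty]\le A\eps\alpha R$.

The last $n$ demands are independent of $(U_n,V_{-n},W_{-n})$. So \eqref{e:R} gives
\[
(1+AN\eps)\,\alpha R\ge(1-\kappa')\sum_{n\le N}\chi_n\E[\Psi_\eps(U_n);W_{-n}=0].
\]
On $\{W_{-\ell}\le x_0L\}$ we have $\P(W_{-n}=0\mid\G_{-\ell})\ge\alpha-o(1)$, as in Lemma~\ref{l:pen}. The complementary event has probability $o(\|g\|^2)$ by \eqref{e:trunc}, and $\Psi_\eps(U_n)$ is bounded. Taking $\kappa'$ and $\eps$ small proves (a).

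\emph{Part (b).} Let $u=u^*$, $\eps_L=\sup|u^*|\le Ae^{-cL}$, and $\hat U_n=\sum_{k<n}|u_{-k}|$. Since $V_0=\max_{n\ge0}(S_n+U_n)$, \eqref{e:R} gives $\alpha R\le\sum_{n\ge1}t_n$, where
\[
t_n=\E[(S_n+U_n)^+;T=\infty]+\E[O_n;T=n]\le\E(\hat U_n-|S_n|)^+ .
\]
The last inequality uses $S_n\le0$ on $\{T=\infty\}$, and $S_n-S_i\ge S_n>0$ on $\{T=n\}$. We bound $t_n$ in three ranges, and then more precisely for fixed $n$.

For $n\le\ell$, the variables $\hat U_n$ and $S_n$ are independent. By \eqref{e:dens}, $t_n\le An^2\gamma^n\|g\|^2$.

For $n>L^2$, Chernoff's bound gives $t_n\le n\P(S_n\ge-n\eps_L)\le n(\gamma e^{\vartheta\eps_L})^n$. These terms sum to $o(\|g\|^2)$.

For $\ell<n\le L^2$, we have $\hat U_n\le1$ when $L$ is large. Integrating out $D_0$ gives
\[
t_n\le A\,\E[\hat U_n^2;\,S_n-S_1\ge-r-1].
\]
By the Cauchy--Schwarz inequality, $\hat U_n^2\le An\sum_{k<n}\sum_{j\ge0}|B'_j|\,\tilde g_{-k-j}^2$. For every $i\ge0$,
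\[
\E[\tilde g_{-i}^2;\,S_n-S_1\ge-r-1]\le Ae^{-cL}\|g\|^2 .
\]
If $i+\ell\ge n$, this follows from independence and \eqref{e:drain}. Otherwise, the increments of $S_n-S_1$ up to period $-i-\ell$ sum to at most $W_{-i-\ell}$, which is at most $x_0L$ when $\tilde g_{-i}\ne0$. At least $L$ independent increments remain, and \eqref{e:drain} applies again. So this range also contributes $o(\|g\|^2)$.

Finally, fix $n$. Let $\mathcal B$ be the event that
\[
\sum_{k=n}^{n+j-1}(r-\eps_L-D_{-k})\le n\eps_L\qquad\text{for }1\le j\le\ell-n .
\]
It occurs whenever $W_{-n}\le n\eps_L$ or $V_{-n}\le n\eps_L$. It is independent of $U_n$ and the last $n$ demands, and $\limsup_L\P(\mathcal B)\le\alpha$.

If $T=\infty$ and $S_n+U_n>0$, then $W_{-n}\le-S_n\le n\eps_L$. If $T=n$ and $S_i<-n\eps_L$ for all $1\le i<n$, then $O_n\le(U_n^--S_n)^+\,\I(V_{-n}\le n\eps_L)$. Therefore
\begin{align*}
t_n\le{}&\P(\mathcal B)\Big(\E[(U_n^+-|S_n|)^+;\mathcal D_n,\,S_n\le0]+\E[(U_n^--S_n)^+;\mathcal D_n,\,S_n>0]\Big)\\
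&+\sum_{1\le i<n}\E\big[(\hat U_n-|S_n|)^+;\,|S_i|\le n\eps_L\big].
\end{align*}
The last sum is $O(\eps_L\|g\|^2)$, because $S_i$ and $S_n-S_i$ are independent and have bounded densities. By \eqref{e:local},
\[
t_n\le\tfrac12\alpha\chi_n\E U_n^2+o(\|g\|^2).
\]
Use this for $n\le N$ and the previous bounds for $n>N$. Letting $L\to\infty$ and then $N\to\infty$ proves (b). \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Asmussen S (2003) \emph{Applied Probability and Queues}, 2nd ed. Springer.

Bai X, Chen X, Li M, Stolyar A (2023) Asymptotic optimality of semi-open-loop policies in Markov decision processes with large lead times. \emph{Oper. Res.} 71.

Bijvank M, Vis IFA (2011) Lost-sales inventory theory: A review. \emph{Eur. J. Oper. Res.} 215:1--13.

Bu J, Gong X, Yao D (2020) Constant-order policies for lost-sales inventory models with random supply functions: Asymptotics and heuristic. \emph{Oper. Res.} 68:1063--1073.

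Caravenna F (2005) A local limit theorem for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} 133. arXiv:math/0406182.

Dembo A, Zeitouni O (1998) \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.

Falconer K (2003) \emph{Fractal Geometry}, 2nd ed. Wiley.

Feller W (1971) \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

Goldberg DA, Katz-Rogozhnikov DA, Lu Y, Sharma M, Squillante MS (2016) Asymptotic optimality of constant-order policies for lost sales inventory models with large lead times. \emph{Math. Oper. Res.} 41. arXiv:1211.4063.

Hu M (2026) A 1.932 guarantee for $(r,Q)$ policies in continuous-review lost-sales inventory systems. arXiv:2610.34576.

Huh WT, Janakiraman G, Muckstadt JA, Rusmevichientong P (2009) Asymptotic optimality of order-up-to policies in lost sales inventory systems. \emph{Management Sci.} 55.

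Huh WT, Janakiraman G, Nagarajan M (2011) Average cost single-stage inventory models: An analysis using a vanishing discount approach. \emph{Oper. Res.} 59:143--155.

Karlin S, Scarf H (1958) Inventory models of the Arrow--Harris--Marschak type with time lag. In \emph{Studies in the Mathematical Theory of Inventory and Production}. Stanford University Press.

Moradi P, Arts J, Drent M (2025) Asymptotic optimality of projected inventory level policies for lost sales inventory systems with large leadtime and penalty cost. arXiv:2504.10132.

Reiman MI (2004) A new and simple policy for the continuous review lost sales inventory model. Unpublished manuscript.

Spitzer F (1956) A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82.

Tong W, Xu Y (2026) Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889.

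van Jaarsveld W, Arts J (2024) Projected inventory-level policies for lost sales inventory systems: Asymptotic optimality in two regimes. \emph{Oper. Res.} 72. arXiv:2101.07519.

Vatutin VA, Wachtel V (2009) Local probabilities for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} 143. arXiv:0711.1302.

Whittle P (1963) \emph{Prediction and Regulation by Linear Least-Square Methods}. English Universities Press.

Xin L (2021) Understanding the performance of capped base-stock policies in lost-sales inventory models. \emph{Oper. Res.} 69.

Xin L, Goldberg DA (2016) Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models. \emph{Oper. Res.} 64:1556--1565. arXiv:1409.1499.

Zipkin P (2008a) On the structure of lost-sales inventory models. \emph{Oper. Res.} 56.

Zipkin P (2008b) Old and new methods for lost-sales inventory systems. \emph{Oper. Res.} 56.

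\endgroup
\end{document}
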